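\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Ob}{Ob}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cat}{{}^\frown}
\newcommand{\rest}{{\restriction}}
\newcommand{\up}{{\uparrow}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{On the consistency strength of cohesive ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the consistency strength of Kanamori's problem: a $\kappa$-complete $(\kappa^+,\kappa^+)$-cohesive ultrafilter over a measurable cardinal $\kappa$ is equiconsistent with a $2$-strong cardinal, and so is a $P_{\kappa^{++}}$-point. The lower bound is due to Benhamou and Goldberg. We prove the upper bound, for which supercompactness was previously used. The same forcing gives $\mathfrak u_\kappa<2^\kappa$ at a measurable cardinal from a $3$-strong cardinal. From a strong cardinal, it realizes any $\kappa^+$-directed order without a maximum as a base of a normal measure.
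\end{abstract}

\maketitle

\section{Introduction}

Some ultrafilters have the property that every large subfamily contains many sets whose intersection is again in the ultrafilter. This phenomenon is known both as the Galvin property and as cohesiveness.

\begin{definition}[Kanamori]
An ultrafilter $U$ is \emph{$(\lambda,\mu)$-cohesive} if among any $\lambda$ members of $U$ there are $\mu$ whose intersection belongs to $U$.
\end{definition}

Kanamori \cite{Kan} proved that if $2^\kappa=\kappa^+$, then no uniform ultrafilter over $\kappa$ is $(\kappa^+,\kappa^+)$-cohesive. He asked whether a measurable cardinal $\kappa$ can carry a $\kappa$-complete ultrafilter which is. The problem is governed by the order $\subseteq^*$ of inclusion modulo bounded sets.

\begin{definition}
Let $U$ be a uniform ultrafilter over a regular cardinal. A \emph{$\subseteq^*$-base} of $U$ is a cofinal subset of $(U,\supseteq^*)$. A \emph{strong generating sequence} is a $\subseteq^*$-decreasing sequence which forms a $\subseteq^*$-base. $U$ is a \emph{$P_\lambda$-point} if any fewer than $\lambda$ members of $U$ have a pseudo-intersection in $U$.
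\end{definition}

Benhamou \cite{Ben} answered Kanamori's question positively from a supercompact cardinal, and showed that a positive answer is equiconsistent with a $P_{\kappa^{++}}$-point. Using an argument of Gitik, he also showed that $o(\kappa)=\kappa^{++}$ does not suffice, and he asked for the exact strength. The lower bound was later raised.

\begin{theorem}[Benhamou--Goldberg \cite{BG}]\label{thm:BG}
If it is consistent that a measurable cardinal $\kappa$ carries a $P_{\kappa^{++}}$-point, then it is consistent that there is a $2$-strong cardinal.
\end{theorem}

To our knowledge, all earlier constructions of such ultrafilters iterate Mathias forcing and rely on supercompactness. Our main result closes the gap.

\begin{theorem}\label{thm:main}
The following are equiconsistent:
\begin{enumerate}
\item There is a $2$-strong cardinal.
\item Some $\kappa>\omega$ carries a nonprincipal $\kappa$-complete $(\kappa^+,\kappa^+)$-cohesive ultrafilter.
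\item Some measurable $\kappa$ carries a $P_{\kappa^{++}}$-point.
\item Some $\kappa$ carries a normal measure with a strictly decreasing strong generating sequence of length $\kappa^{++}$.
\end{enumerate}
\end{theorem}

The upper bound is the case $\lambda=\kappa^{++}$ of the next theorem.\footnote{For general $\lambda$, the introduction of the arXiv version of \cite{BG} states ``a $\lambda$-strong cardinal'' as a lower bound for a $P_\lambda$-point. We read this as $H(\lambda)$-strong, which for $\lambda=\kappa^{++}$ is the $2$-strong cardinal of their abstract. By Theorem \ref{thm:lambda} it cannot mean $V_{\kappa+\lambda}\subseteq M$. We use only Theorem \ref{thm:BG}.}

\begin{theorem}\label{thm:lambda}
Assume GCH. Let $\lambda>\kappa$ be regular and not the successor of a cardinal of cofinality at most $\kappa$, and let $\kappa$ be $H(\lambda)$-strong. Then in a generic extension preserving all cofinalities $\geq\kappa$, we have $2^\kappa=\lambda$, and $\kappa$ carries a normal measure with a strictly decreasing strong generating sequence of length $\lambda$.
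\end{theorem}

Benhamou, Cummings, Goldberg, Hayut and Poveda \cite{BCGHP} used a supercompact cardinal to realize well-founded $\kappa^+$-directed orders as $\subseteq^*$-bases. We need only strongness, and we do not need well-foundedness.

\begin{theorem}\label{thm:Q}
Assume GCH. Let $Q$ be a $\kappa^+$-directed partial order without a maximum, let $\chi\geq|Q|$ be a cardinal of cofinality above $\kappa$, and let $\kappa$ be $H(\chi^+)$-strong. Then in a generic extension preserving all cofinalities $\geq\kappa$, we have $2^\kappa=\chi$, and $\kappa$ carries a normal measure with a $\subseteq^*$-base $\mathcal B$ such that $(\mathcal B,\supseteq^*)\cong Q$.
\end{theorem}

Both assumptions on $Q$ are necessary, since every $\subseteq^*$-base of a normal measure satisfies them. Recall that $\mathfrak u_\kappa$ is the least size of a base of a uniform ultrafilter over $\kappa$. The inequality $\mathfrak u_\kappa<2^\kappa$ at a measurable cardinal was known from a supercompact cardinal (see \cite{BFFM}), and both \cite{Ben} and \cite{BG} ask for its strength. Taking $Q=\kappa^+$ and $\chi=\kappa^{++}$ gives the following upper bound.

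\begin{corollary}\label{cor:u}
Assume GCH and let $\kappa$ be $3$-strong. Then in a generic extension, $\kappa$ is measurable and $\mathfrak u_\kappa=\kappa^+<2^\kappa=\kappa^{++}$, as witnessed by a normal measure.
\end{corollary}

Our forcing is a variant of Merimovich's extender-based Magidor--Radin forcing \cite{Mer}. Ben-Neria and Gitik \cite{BNGi} used that forcing to diagonalize ultrafilters of intermediate models. It was applied further in \cite{BNGa,Ben,BG}, in the last of these to obtain ultrafilters with linearly ordered $\pi$-bases. The proofs in Section \ref{sec:prikry} adapt arguments of Merimovich and the usual proof of the Prikry property for Radin forcing \cite{Rad,Git}. The use of a repeat point to preserve measurability is also classical \cite{Rad,Mit82,Mer}.

We add two ingredients. First, each coordinate of an extender carries a \emph{mark}, which is recorded by the generic object. A single mark can certify that the extender agrees with a given fragment of size less than $\lambda$, and this is what places the pseudo-intersections inside the ultrafilter. Second, the extender sequence is built by bookkeeping inside the target model of a strongness embedding. The embedding then serves as a repeat point, although its own extender need not belong to that model. Since the forcing is modified, we prove all of its properties that we use.

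The paper is organized as follows:
\begin{itemize}
\item In Section \ref{sec:forcing} we define the forcing.
\item In Section \ref{sec:prikry} we prove cardinal preservation and a Prikry property.
\item In Section \ref{sec:measure} we describe the normal measure induced by a repeat point.
\item In Section \ref{sec:consistency} we choose the marks and prove the theorems above.
\end{itemize}

\subsection*{Notations \& global assumptions}
We write $q\leq p$ when $q$ is stronger than $p$. A cardinal $\kappa$ is \emph{$n$-strong} if there is an elementary $j:V\to M$ with critical point $\kappa$ and $V_{\kappa+n}\subseteq M$. It is \emph{$H(\lambda)$-strong} if there is such a $j$ with $j(\kappa)>\lambda$ and $H(\lambda)\subseteq M$. Under GCH, for $2\leq n<\omega$, $n$-strong and $H(\kappa^{+n})$-strong are the same. All extenders are short. An order is \emph{$\kappa^+$-directed} if each subset of size at most $\kappa$ has an upper bound. An \emph{enumeration} of a set $d$ of size at most $\kappa$ is a function from a subset of $\kappa$ onto $d$.

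\section{Extender-based Radin forcing with marks}\label{sec:forcing}

\subsection{Systems}
A system will be a pair $v=(\kappa_v,\la e_\xi\mid\xi<\ell_v\ra)$, with \emph{critical point} $\kappa_v$ and \emph{length} $\ell_v$. We write $v\rest\zeta$ for the result of cutting the sequence at $\zeta$.

\begin{definition}
We define the systems with critical point $\kappa$ by recursion on the inaccessible cardinal $\kappa$. Let $S_\kappa$ be the set of systems which belong to $V_\kappa$.
\begin{enumerate}
\item Let $d$ be a set of at most $\kappa$ ordinals. Then $\Ob(d)=\Ob_\kappa(d)$ is the set of \emph{objects} $\mu=(v_\mu,\pi_\mu,c_\mu)$ such that:
\begin{itemize}
\item $v_\mu\in S_\kappa$; we put $\kappa_\mu=\kappa_{v_\mu}$;
\item $\pi_\mu$ is an injection into $\ell_{v_\mu}$ from a set $\dom\mu\subseteq d$ of size at most $\kappa_\mu$;
\item $c_\mu:\dom\mu\to2$.
\end{itemize}
\item Let $w=(\kappa,\la e_\xi\mid\xi<\zeta\ra)$. Let $i:V\to N$ be an extender ultrapower with critical point $\kappa$ such that ${}^\kappa N\subseteq N$ and $w\in i(S_\kappa)$. Let $c:\zeta\to2$ be any function, called the \emph{marking}. For $d$ as in (1), put
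\[
m(d)=(w,\pi,c\circ\pi)\in i(\Ob(d)),\qquad\text{where }\pi=(i\rest(d\cap\zeta))^{-1}.
\]
The \emph{continuation of $w$ derived from $(i,c)$} is
\[
e=\{(d,X)\mid d\in[\zeta]^{\leq\kappa},\ X\subseteq\Ob(d),\ m(d)\in i(X)\}.
\]
We call $\zeta$ the length of $e$.
\item $u=(\kappa,\la e_\zeta\mid\zeta<\ell\ra)$ is a \emph{system} if each $e_\zeta$ is a continuation of $u\rest\zeta$.
\end{enumerate}
\end{definition}

Note that $|\Ob(d)|\leq\kappa$, and that $c$ need not belong to $N$. For any $d$ as in (1), let $e(d)=\{X\subseteq\Ob(d)\mid m(d)\in i(X)\}$. This depends only on $e$, because
\[
X\in e(d)\iff(d\cap\zeta,X\cap\Ob(d\cap\zeta))\in e .
\]
Let $e\rest\gamma=\{(d,X)\in e\mid d\subseteq\gamma\}$. Since $i(S_\kappa)\cap V_\kappa=S_\kappa$ and $N$ is closed under $\kappa$-sequences, $N$ computes $\Ob(d)$ and its power set correctly.

The restriction $\mu\rest d$ of an object is obtained by restricting $\pi_\mu$ and $c_\mu$. For $d\subseteq d'$ and $X\subseteq\Ob(d)$, let $X\up d'=\{\mu\in\Ob(d')\mid\mu\rest d\in X\}$. Write $\rho\prec\mu$ if $v_\rho\in V_{\kappa_\mu}$ and $\dom\rho\subseteq\dom\mu$. In that case put
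\[
\rho/\mu=(v_\rho,\ \pi_\rho\circ\pi_\mu^{-1},\ c_\rho\circ\pi_\mu^{-1}).
\]
The relation $\prec$ is transitive, and $\rho\mapsto\rho/\mu$ is a $\prec$-isomorphism from $\{\rho\mid\rho\prec\mu\}$ onto $\Ob_{\kappa_\mu}(\ran\pi_\mu)$. Let $X/\mu=\{\rho/\mu\mid\rho\in X,\ \rho\prec\mu\}$.

\begin{lemma}\label{lem:basic}
Let $e$ be a continuation of length $\zeta$ derived from $(i,c)$.
\begin{enumerate}
\item $e(d)$ is a $\kappa$-complete ultrafilter. If $d\subseteq d'$, then $X\in e(d)$ iff $X\up d'\in e(d')$.
\item For each $x\in V_\kappa$, $\{\mu\mid x\in V_{\kappa_\mu}\}\in e(d)$. If $X_x\in e(d)$ for all $x\in V_\kappa$, then $\{\mu\mid\forall x\in V_{\kappa_\mu}\ \mu\in X_x\}\in e(d)$.
\item If $s$ enumerates $d$, then $\dom\mu\subseteq s[\kappa_\mu]$ for $e(d)$-almost all $\mu$. If $d\subseteq\zeta$, equality holds for almost all $\mu$.
\item If $X\subseteq\Ob(d)$ and $f:d\to V_\kappa$, then $i(X)/m(d)=X\cap\Ob(d\cap\zeta)$ and $i(f)\circ\pi_{m(d)}^{-1}=f\rest\zeta$.
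\end{enumerate}
\end{lemma}

\begin{proof}
Items (1)--(3) hold because $m(d')\rest i(d)=m(d)$, $\kappa_{m(d)}=\kappa$ and $i(s)[\kappa]=i[d]$. For (4), an object $\rho\prec m(d)$ has its system in $V_\kappa$, and its domain is a subset of $i[d\cap\zeta]$ of size less than $\kappa$. So these objects are exactly the $i(\mu)$ for $\mu\in\Ob(d\cap\zeta)$, and $i(\mu)/m(d)=\mu$. The claim about $f$ holds since $i$ fixes its values.
\end{proof}

Given a system $u=(\kappa,\la e_\zeta\mid\zeta<\ell\ra)$ and $d\in[\ell]^{\leq\kappa}$, call $X\subseteq\Ob(d)$ \emph{large} if it belongs to every $e_\zeta(d)$, \emph{positive} if it belongs to some $e_\zeta(d)$, and \emph{null} if it belongs to none.

\subsection{The forcing}
Consider triples $b=(u,f,A)$, where $u$ is a system, $f$ is a function on some $d\in[\ell_u]^{\leq\kappa_u}$, and $A\subseteq\Ob_{\kappa_u}(d)$. We call $f$ the \emph{Cohen part} of $b$, and $A$ its \emph{set}. The triple is a \emph{block} if $\ran f\subseteq V_{\kappa_u}$ and $A$ is large. For blocks on the same system,
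\[
(u,f',A')\leq^*(u,f,A)\iff f'\supseteq f\text{ and }A'\subseteq A\up\dom f' .
\]
For any triple $b$ and any $\mu\in\Ob(d)$, define
\[
b_\mu=(v_\mu,\ f\circ\pi_\mu^{-1},\ A/\mu),\qquad
b^\mu=(u,\ f^\mu,\ \{\rho\in A\mid v_\mu\in V_{\kappa_\rho}\}),
\]
where
\[
f^\mu(\xi)=\begin{cases}(\kappa_\mu,\pi_\mu(\xi),c_\mu(\xi))&\text{if }\xi\in\dom\mu,\\ f(\xi)&\text{if }\xi\in d\setminus\dom\mu.\end{cases}
\]
If $b$ is a block, then so is $b^\mu$. We say that $\mu$ is \emph{addable} to the block $b$ if $\mu\in A$ and $b_\mu$ is a block.

For $\vec\mu=\la\mu_1,\dots,\mu_n\ra$, iterating these operations defines $f^{\vec\mu}$, $b^{\vec\mu}$ and
\[
b\cat\vec\mu=\la b_{\mu_1},\ (b^{\mu_1})_{\mu_2},\ \dots,\ (b^{\mu_1\dots\mu_{n-1}})_{\mu_n},\ b^{\vec\mu}\ra .
\]
The sequence $\vec\mu$, which may be empty, is addable to $b$ if each $\mu_k$ is addable to $b^{\mu_1\dots\mu_{k-1}}$.

\begin{definition}
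A \emph{condition} in $\PP_u$ is a finite sequence of blocks, the last of which is on $u$, with the following property. If a block on $v$ is immediately followed by $(v',f',A')$, then $v\in V_{\kappa_{v'}}$, and $v\in V_{\kappa_\mu}$ for all $\mu\in A'$.

The order $\leq$ is generated by two operations: replacing a block $b$ by some $b'\leq^*b$, and replacing it by $\la b_\mu,b^\mu\ra$ for an addable $\mu$. For conditions, $\leq^*$ is understood blockwise.
\end{definition}

We write conditions as $r\cat b$, where $b$ is the last block, and we let $\kappa(r)$ be the critical point of the last block of $r$, or $0$ if $r$ is empty. The extensions of $r\cat b$ are exactly the conditions $r'\cat t$ with $r'\leq r$ and $t\leq b$. A condition in $\PP_v$ has rank less than $\operatorname{rank}(v)+\omega$, so $r\in V_{\kappa_\mu}$ for every $\mu$ in the set of $b$.

If $w$ is a system and $i:V\to N$ gives a continuation of $w$, then $\PP_w$ and its order are the same in $V$ and in $N$, by closure under $\kappa$-sequences.

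\begin{lemma}\label{lem:add}
Let $b=(u,f,A)$ and $d=\dom f$.
\begin{enumerate}
\item If $b$ is a block, then the set of objects addable to $b$ is large.
\item If $b'\leq^*b$ and $\vec\mu$ is addable to $b'$, then the sequence of restrictions $\vec\mu\rest d$ is addable to $b$, and $b'\cat\vec\mu\leq^*b\cat(\vec\mu\rest d)$.
\item For any triple $b$ and any $\rho\prec\mu$,
\[
(b_\mu)_{\rho/\mu}=b_\rho,\qquad(b_\mu)^{\rho/\mu}=(b^\rho)_\mu,\qquad(b^\rho)^\mu=b^\mu .
\]
Consequently, if $\rho_1,\dots,\rho_n\prec\mu$, then
\begin{equation}\label{eq:absorb}
b\cat\la\rho_1,\dots,\rho_n,\mu\ra=\bigl(b_\mu\cat\la\rho_1/\mu,\dots,\rho_n/\mu\ra\bigr)\cat b^\mu .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e_\zeta$ be derived from $(i,c)$. By Lemma \ref{lem:basic}(4),
\[
i(b)_{m(d)}=(u\rest\zeta,\ f\rest\zeta,\ A\cap\Ob(d\cap\zeta)),
\]
and this is a block.

(2) It suffices to treat a single $\mu$. Let $A'$ be the set of $b'$. If $\rho\in A'$ and $\rho\prec\mu$, then $\rho\rest d\in A$, $\rho\rest d\prec\mu\rest d$, and $(\rho/\mu)\rest\pi_\mu[d]=(\rho\rest d)/(\mu\rest d)$. So the restrictions of members of the large set $A'/\mu$ lie in $A/(\mu\rest d)$, which is therefore large. The remaining requirements are immediate.

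(3) These identities follow from the definitions, using $\dom\rho\subseteq\dom\mu$ and $(\sigma/\mu)/(\rho/\mu)=\sigma/\rho$ for $\sigma\prec\rho$.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $b=(u,f,A)$ be a block, $d=\dom f$, and $t\leq b$. There is a unique sequence $\vec\mu(t,b)=\la\mu_1,\dots,\mu_n\ra$, addable to $b$, such that $t\leq^*b\cat\vec\mu(t,b)$.

Adding an object $\rho$ to the $k$-th block of $t$ changes this sequence by one insertion. If $k=n+1$, then $\rho\rest d$ is appended. If $k\leq n$, then the unique $\mu\prec\mu_k$ with $\mu/\mu_k=\rho\rest\ran\pi_{\mu_k}$ is inserted just before $\mu_k$.
\end{lemma}

\begin{proof}
For existence, we check that the conditions $t\leq^*b\cat\vec\mu$ are closed under the two operations, with the stated effect on $\vec\mu$. Direct extensions are clear, and the case $k=n+1$ is Lemma \ref{lem:add}(2).

Let $k\leq n$ and $z=b^{\mu_1\dots\mu_{k-1}}$. By Lemma \ref{lem:add}(2), $\rho\rest\ran\pi_{\mu_k}$ is addable to $z_{\mu_k}$. So it equals $\mu/\mu_k$ for some $\mu\prec\mu_k$ in the set of $z$. By Lemma \ref{lem:add}(3), $\la\mu,\mu_k\ra$ is addable to $z$, and adding it has the same result as adding $\mu_k$ and then $\mu/\mu_k$.

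For uniqueness, note that $t$ determines $n$ and the systems $v_{\mu_k}$. Let $f_k=f^{\mu_1\dots\mu_k}$. Then $t$ determines $f_n$, which is the restriction to $d$ of its last Cohen part. We recover $\mu_k$ and $f_{k-1}$ from $f_k$. With $\nu=\kappa_{\mu_k}$, we claim that
\[
\dom\mu_k=\{\xi\in d\mid f(\xi)\in V_\nu\text{ and }f_k(\xi)\notin V_\nu\}.
\]
If $\xi\in\dom\mu_k$, then $f_k(\xi)\notin V_\nu$. Also $f(\xi)\in V_\nu$, by the addability of the first $\mu_l$ whose domain contains $\xi$. If $\xi\notin\dom\mu_k$, then either $f_k(\xi)=f(\xi)$, or $f_k(\xi)$ was written by an earlier object and lies in $V_\nu$. This proves the claim.

Now $\pi_{\mu_k}$ and $c_{\mu_k}$ can be read from $f_k$. Finally, $f_{k-1}$ equals $f_k$ outside $\dom\mu_k$, and equals $g\circ\pi_{\mu_k}$ on $\dom\mu_k$, where $g$ is the $k$-th Cohen part of $t$.
\end{proof}

\section{On the Prikry property}\label{sec:prikry}

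Fix a system $u=(\kappa,\la e_\zeta\mid\zeta<\ell\ra)$ with $\ell>0$. Call a block $(u,f,A)$ \emph{tame} if for some enumeration $s$ of $\dom f$ we have $\dom\mu\subseteq s[\kappa_\mu]$ for all $\mu\in A$. In that case $\mu\in A$ is determined by the code
\[
(v_\mu,\ \pi_\mu\circ(s\rest\kappa_\mu),\ c_\mu\circ(s\rest\kappa_\mu)),
\]
which belongs to $V_\nu$ whenever $\nu$ is inaccessible and $v_\mu\in V_\nu$. So Lemma \ref{lem:basic}(2) applies to diagonal intersections indexed by finite sequences from $A$.

\begin{definition}
Let $\vec D=\la D_\alpha\mid\alpha<\kappa\ra$ be open subsets of $\PP_u$. A tame block $b$ on $u$ \emph{captures} $\vec D$ if the following holds whenever $\vec\mu$ is addable to $b$, $r\cat b^{\vec\mu}$ is a condition and $\alpha\leq\kappa(r)$:
\[
\text{if }r\cat b'\in D_\alpha\text{ for some }b'\leq^*b^{\vec\mu},\text{ then }r\cat b^{\vec\mu}\in D_\alpha .
\]
\end{definition}

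If $b$ captures $\vec D$ and $\mu$ is addable to $b$, then $b^\mu$ captures $\vec D$.

\begin{lemma}\label{lem:capture}
Every block $b=(u,f,A)$ has a direct extension which captures $\vec D$.
\end{lemma}

\begin{proof}
We build a continuous increasing chain of Cohen parts $\la f_\tau\mid\tau\leq\kappa\ra$ with $f_0=f$. A \emph{task} for $f_\tau$ is a triple $x=(\alpha,r,\vec\mu)$ with $\alpha<\kappa$, $r\in V_\kappa$ and $\vec\mu\in\Ob(\dom f_\tau)^{<\omega}$. There are $\kappa$ tasks for each $f_\tau$, and every task for $f_\kappa$ is a task for some earlier $f_\tau$. So by bookkeeping we can treat each task for $f_\kappa$ exactly once.

Suppose $x$ is treated at stage $\tau$. If there is a block $(u,g,B)$ with $g\supseteq f_\tau^{\vec\mu}$ and $r\cat(u,g,B)\in D_\alpha$, call $x$ \emph{successful}, choose such a block $(u,g_x,B_x)$, and let
\[
f_{\tau+1}=f_\tau\cup g_x\rest(\ell\setminus\dom f_\tau).
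\]
Otherwise let $f_{\tau+1}=f_\tau$. For successful $x$ we then have $f_\kappa^{\vec\mu}\supseteq g_x$.

Let $d^*=\dom f_\kappa$, and choose a large $A'\subseteq A\up d^*$ such that $(u,f_\kappa,A')$ is tame. Let $A^*$ consist of those $\mu\in A'$ which belong to $B_x\up d^*$ for every successful $x=(\alpha,r,\vec\mu)$ such that $\vec\mu$ is a sequence from $A'$, and $\alpha$, $r$ and all $v_{\mu_k}$ belong to $V_{\kappa_\mu}$. This set is large. Put $b^*=(u,f_\kappa,A^*)$.

Suppose $\alpha,r,\vec\mu,b'$ are as in the definition of capturing, for the block $b^*$. Then $b'$ shows that $x=(\alpha,r,\vec\mu)$ was successful. By the choice of $A^*$, we have $(b^*)^{\vec\mu}\leq^*(u,g_x,B_x)$. Since $D_\alpha$ is open, $r\cat(b^*)^{\vec\mu}\in D_\alpha$.
\end{proof}

\begin{corollary}\label{cor:cardinals}
Assume $2^\kappa=\kappa^+$ and $\ell\geq2$. Then $\PP_u$ preserves all cofinalities above $\kappa$, and forces $2^\kappa\leq(|\ell|^\kappa)^V$.
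\end{corollary}

\begin{proof}
Conditions with the same lower blocks and compatible last Cohen parts are compatible. So a $\Delta$-system argument gives the $\kappa^{++}$-c.c.

Let $D_\alpha$, $\alpha<\kappa$, be dense and open, and let $p=r_0\cat b$, where $b$ captures $\vec D$. Such conditions $p$ are dense. Let $S$ be the set of conditions of the form $r\cat b^{\vec\mu}$, so that $|S|\leq\kappa$. Every extension of $p$ can be extended to some $r\cat b'\in D_\alpha$ with $\kappa(r)\geq\alpha$. By Lemma \ref{lem:normal}, $b'\leq^*b^{\vec\mu}$ for some addable $\vec\mu$ such that $r\cat b^{\vec\mu}$ is a condition. By capturing, this weaker condition is in $D_\alpha\cap S$. Thus every $D_\alpha\cap S$ is predense below $p$.

It follows that the range of any new function from $\kappa$ to the ordinals is covered by a ground model set of size $\kappa$. Hence $\kappa^+$ is preserved. It also follows that every new subset of $\kappa$ has a name involving only $\kappa$ conditions. As $|\PP_u|\leq|\ell|^\kappa$, this bounds $2^\kappa$.
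\end{proof}

\begin{lemma}\label{lem:predense}
Let $b=(u,f,A)$ be a block, $d=\dom f$ and $\zeta<\ell$. Let $Y\in e_\zeta(d)$ consist of objects addable to $b$, and let $z_\mu\leq^*b_\mu$ for each $\mu\in Y$. Then there is $b'\leq^*b$ such that $\{z_\mu\cat b^\mu\mid\mu\in Y\}$ is predense below $b'$.
\end{lemma}

\begin{proof}
Let $e_\zeta$ be derived from $(i,c)$. The value of $i(\mu\mapsto z_\mu)$ at $m(d)$ is a block $(u\rest\zeta,g,B)$ with $g\supseteq f\rest\zeta$. Put $a=\dom g$, $f'=f\cup g$ and $d'=d\cup a$, so that $d'\cap\zeta=a$. Fix an enumeration $s$ of $a$, and define
\begin{align*}
A_0&=\{\mu\in B\mid\dom\mu\subseteq s[\kappa_\mu]\text{ and }B/\mu\text{ is large for }v_\mu\},\\
A_1&=\{\mu\in Y\up d'\mid\dom\mu=s[\kappa_\mu]\text{ and }z_{\mu\rest d}=(v_\mu,g\circ\pi_\mu^{-1},B/\mu)\},\\
A_2&=\{\mu\in\Ob(d')\mid A_1/\mu\text{ is positive for }v_\mu\}.
\end{align*}
By Lemma \ref{lem:basic}(3) and (4), $A_0\in e_\xi(d')$ for $\xi<\zeta$, and $A_1\in e_\zeta(d')$. By (4) again, $A_2\in e_\xi(d')$ for $\zeta<\xi<\ell$. Therefore
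\[
b'=(u,\ f',\ (A_0\cup A_1\cup A_2)\cap(A\up d'))
\]
is a direct extension of $b$. Let $t\leq b'$, and write $\vec\mu(t,b')=\la\mu_1,\dots,\mu_n\ra$.

We first extend $t$ so that, for some $k$,
\begin{equation}\label{eq:first}
\mu_1,\dots,\mu_{k-1}\in A_0\quad\text{and}\quad\mu_k\in A_1 .
\end{equation}
If all the $\mu_l$ are in $A_0$, add to the last block of $t$ an object whose restriction to $d'$ is in $A_1$. Otherwise, let $k$ be least with $\mu_k\notin A_0$. If $\mu_k\in A_1$, we are done. If not, then $\mu_k\in A_2$. By Lemma \ref{lem:add}(1), some $\rho$ addable to the $k$-th block of $t$ satisfies $\rho\rest\ran\pi_{\mu_k}\in A_1/\mu_k$. By Lemma \ref{lem:normal}, adding $\rho$ inserts a member of $A_1$ just before $\mu_k$.

Now assume \eqref{eq:first}, and put $\mu=\mu_k$ and $z=z_{\mu\rest d}$. For $l<k$ we have $\dom\mu_l\subseteq s[\kappa_{\mu_l}]\subseteq\dom\mu$, so $\mu_l\prec\mu$. The triple $\tilde b=(u,f',B)$ satisfies $\tilde b_\mu=z$. Hence, by \eqref{eq:absorb},
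\[
y=z\cat\la\mu_1/\mu,\dots,\mu_{k-1}/\mu\ra
\]
consists of the first $k$ entries of $\tilde b\cat\la\mu_1,\dots,\mu_k\ra$. These entries have the same systems and Cohen parts as the first $k$ blocks of $b'\cat\vec\mu(t,b')$. The set of the $l$-th entry differs from $B/\mu_l$ by a null set, and so it is large. Thus $y$ is a condition extending $z$.

By intersecting sets, we obtain a common direct extension of $y$ and the first $k$ blocks of $t$. The remaining blocks of $t$ extend $(b')^{\mu_1\dots\mu_k}=(b')^\mu\leq^*b^{\mu\rest d}$. So $t$ is compatible with $z\cat b^{\mu\rest d}$.
\end{proof}

\begin{theorem}\label{thm:prikry}
Suppose that $b$ captures $\vec D$, that $r_0\cat b\in\PP_u$, and that $\alpha\leq\kappa(r_0)$. Suppose that $D_\alpha$ is the set of conditions deciding a name $\dot\gamma$ for an ordinal $\leq\alpha$. Then $r\cat b\in D_\alpha$ for some $r\leq r_0$.
\end{theorem}

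\begin{proof}
Consider the pairs $x=(r,\vec\mu)$ such that $\vec\mu$ is addable to $b$, $r\cat b^{\vec\mu}$ is a condition, and $\kappa(r)\geq\alpha$. Let $Y_x$ be the set of all $\mu$ addable to $b^{\vec\mu}$ for which there is $z\leq^*(b^{\vec\mu})_\mu$ with $r\cat z\cat(b^{\vec\mu})^\mu\in D_\alpha$. We claim that
\begin{equation}\label{eq:down}
\text{if $Y_x$ is positive, then }r\cat b^{\vec\mu}\in D_\alpha .
\end{equation}
Choose a witness $z_\mu$ for each $\mu\in Y_x$. By $\kappa$-completeness, the value decided for $\dot\gamma$ is constant on a positive subset of $Y_x$. By Lemma \ref{lem:predense}, there is $b'\leq^*b^{\vec\mu}$ such that $r\cat b'$ forces this value. Capturing now gives \eqref{eq:down}.

If $\mu\in Y_x$, then $x$ is coded in $V_{\kappa_\mu}$. So by Lemma \ref{lem:basic}(2), the union of all the null sets $Y_x$ is null. Remove this union from the set of $b$, and call the result $b^-$. Choose an extension of $r_0\cat b^-$ in $D_\alpha$. It has the form $r\cat z_1\cat\dots\cat z_n\cat b'$, where $r\leq r_0$ and
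\[
\la z_1,\dots,z_n,b'\ra\leq^*b\cat\la\mu_1,\dots,\mu_n\ra
\]
for some $\mu_1,\dots,\mu_n$ in the set of $b^-$.

For $k\leq n$, put $r_k'=r\cat z_1\cat\dots\cat z_k$, $x_k=(r_k',\la\mu_1,\dots,\mu_k\ra)$ and $p_k=r_k'\cat b^{\mu_1\dots\mu_k}$. By capturing, $p_n\in D_\alpha$. If $k>0$ and $p_k\in D_\alpha$, then $\mu_k\in Y_{x_{k-1}}$. Since $\mu_k$ was not removed, this set is positive, and $p_{k-1}\in D_\alpha$ by \eqref{eq:down}. Hence $p_0=r\cat b\in D_\alpha$.
\end{proof}

\section{The normal measure of a repeat point}\label{sec:measure}

Keep $u$ as above, and let $G\subseteq\PP_u$ be generic. Let $C\subseteq\kappa$ be the set of critical points of the lower blocks of conditions in $G$.

Let $p=r\cat b\in G$, and let $d^p$ be the domain of the Cohen part of $b$. If $\nu\in C$ and $\nu>\kappa(r)$, then some extension $r'\cat t\in G$ of $p$, with $r'\leq r$ and $t\leq b$, has a block with critical point $\nu$. Let $\mu^p_\nu$ be the member of $\vec\mu(t,b)$ with critical point $\nu$. By Lemma \ref{lem:normal}, this does not depend on the extension chosen. By Lemma \ref{lem:add}(2), if $q\leq p$ are in $G$, then $\mu^q_\nu\rest d^p=\mu^p_\nu$ for all sufficiently large $\nu\in C$.

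For $d\in[\ell]^{\leq\kappa}$ and $B\subseteq\Ob(d)$ in $V$, choose $p\in G$ with $d\subseteq d^p$, and let
\[
[d,B]=\{\nu\in C\mid\mu^p_\nu\text{ is defined and }\mu^p_\nu\rest d\in B\}.
\]
Modulo bounded sets, this is independent of $p$, and $[d,B]=[d',B\up d']$ for $d\subseteq d'$.

\begin{lemma}\label{lem:order}
The set $[d,B]$ is unbounded in $\kappa$ iff $B$ is positive. Moreover,
\[
[d,B]\subseteq^*[d',B']\iff\forall\zeta<\ell\ \bigl(B\in e_\zeta(d)\Rightarrow B'\in e_\zeta(d')\bigr).
\]
\end{lemma}

\begin{proof}
If $B$ is null, then densely many $p$ have $d\subseteq d^p$ and a last set disjoint from $B\up d^p$. If $B$ is positive, then to any $p$ with $d\subseteq d^p$ we can add a member of $B\up d^p$ with an arbitrarily large critical point. This gives the first statement. Apply it to $(B\up d'')\setminus(B'\up d'')$, where $d''=d\cup d'$, to obtain the second.
\end{proof}

\begin{definition}
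A continuation $E$ of $u$ is a \emph{repeat point} if $B$ is positive for every $(d,B)\in E$.
\end{definition}

\begin{theorem}\label{thm:measure}
Let $E$ be a repeat point of $u$. Then in $V[G]$,
\[
W=\{X\subseteq\kappa\mid[d,B]\subseteq^*X\text{ for some }(d,B)\in E\}
\]
is a normal $\kappa$-complete ultrafilter. In particular, $\kappa$ is measurable in $V[G]$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:order}, $W$ is a filter consisting of unbounded sets, and it contains all cobounded sets. It therefore suffices to show that every regressive function on $\kappa$ is constant on a member of $W$.

Let $\dot h$ name a regressive function, with $\dot h(0)=0$, and let $D_\alpha$ be the set of conditions deciding $\dot h(\alpha)$. Let $p=r_0\cat b$ be a condition. By Lemma \ref{lem:capture}, we may assume that $b$ captures $\vec D$. Let $E$ be derived from $(j,c)$, where $j:V\to M$, and put $m=m(d^p)$.

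Since $E$ is a repeat point, every large subset of $\Ob(d)$ belongs to $E(d)$. So $m$ belongs to the set of $j(b)$. By Lemma \ref{lem:basic}(4), $j(b)_m=b$. Hence $m$ is addable to $j(b)$, and adding it to $j(p)$ gives $p\cat j(b)^m$. In $M$, the block $j(b)^m$ captures $j(\vec D)$. Apply Theorem \ref{thm:prikry} in $M$, with lower part $p$ and $\alpha=\kappa$. We obtain $q\leq p$ in $\PP_u$ and $\gamma<\kappa$ such that
\[
q\cat j(b)^m\Vdash j(\dot h)(\kappa)=\gamma .
\]

Write $q=r\cat b'$, where $b'\leq^*b^{\vec\mu}$ for some $\vec\mu$ addable to $b$. Put $d'=d^q$ and $m'=m(d')$. As before, adding $m'$ to $j(q)$ gives $q\cat j(b')^{m'}$. Each $j(\mu_k)\prec m$, so by Lemma \ref{lem:add},
\[
j(b')^{m'}\leq^*\bigl(j(b)^{j(\vec\mu)}\bigr)^m=j(b)^m .
\]
Fix an enumeration $s$ of $d'$. It follows that $E(d')$ contains the set $B$ of all $\mu$ addable to $b'$ such that
\[
\dom\mu=s[\kappa_\mu]\quad\text{and}\quad r\cat b'_\mu\cat(b')^\mu\Vdash\dot h(\kappa_\mu)=\gamma .
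\]

Let $q'\leq^*q$ be obtained by keeping, in the last set of $q$, only those $\rho$ with $\dom\rho\subseteq s[\kappa_\rho]$. Suppose that $q'\in G$ and $\mu=\mu^{q'}_\nu\in B$. Then $G$ contains a condition $r\cat(b'\cat\la\rho_1,\dots,\rho_n,\mu\ra)$ in which every $\rho_l$ comes from the last set of $q'$. Thus $\rho_l\prec\mu$ for all $l$. By \eqref{eq:absorb}, this condition extends $r\cat b'_\mu\cat(b')^\mu$, and so $h(\nu)=\gamma$. Therefore $q'\leq p$ forces that $\dot h$ is constant on a member of $W$.
\end{proof}

\section{Consistency results}\label{sec:consistency}

Throughout this section we assume the hypotheses of Theorem \ref{thm:lambda}. Thus GCH holds, $\lambda>\kappa^+$ is regular, and $|\zeta|^\kappa<\lambda$ for all $\zeta<\lambda$. Fix $j:V\to M$ witnessing that $\kappa$ is $H(\lambda)$-strong. Since $H(\lambda)$ is closed under $\kappa$-sequences, we may assume that $j$ is an extender ultrapower and that ${}^\kappa M\subseteq M$. Fix a sequence $\la x_\beta\mid\beta<\lambda\ra\in M$ listing each member of $H(\lambda)$ unboundedly often.

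Fix also a $\kappa^+$-directed partial order $Q=(\theta,\leq_Q)$ on an ordinal $0<\theta<\lambda$. For Theorems \ref{thm:main} and \ref{thm:lambda}, $Q$ will be a single point.

\subsection{Choosing the marks}
If $e$ is derived from $(i,c)$, let $c_e=c$, and let $e^\circ$ be the continuation derived from $i$ and the marking with constant value $0$. Both are determined by $e$. Conversely, $e(d)$ is the image of $e^\circ(d)$ under the map $(v,\pi,c')\mapsto(v,\pi,c_e\rest\dom\pi)$. So $e(d)$ is determined by $e^\circ(d)$ and $c_e\rest d$.

\begin{definition}
A continuation $e$ of length $\zeta\leq\lambda$ is \emph{honest} if:
\begin{enumerate}
\item $I_e=\{q\in\theta\cap\zeta\mid c_e(q)=1\}$ is downward closed in $(\theta\cap\zeta,\leq_Q)$;
\item for $\theta\leq\beta<\zeta$, we have $c_e(\beta)=1$ iff $x_\beta\subseteq e^\circ\rest\beta$.
\end{enumerate}
A continuation of length less than $\lambda$ is \emph{small} if it can be derived using an extender in $H(\lambda)$.
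\end{definition}

Given the embedding $i$ and a downward closed $I\subseteq Q$, there is exactly one marking for which the continuation is honest and $I_e=I\cap\zeta$.

Small continuations belong to $H(\lambda)$. Being a small honest continuation of a given $w\in H(\lambda)$ is absolute between $V$ and $M$. Indeed, since ${}^\kappa M\subseteq M$, for an extender $F\in H(\lambda)$ with critical point $\kappa$ the embedding computed in $M$ is $i_F\rest M$, and the two ultrapowers have the same $\kappa$-sequences of ordinals.

\begin{lemma}\label{lem:hull}
For every $y\in V^M_{j(\kappa)}$ there is a club $T_y\subseteq\lambda$ such that for each $\zeta\in T_y$ of cofinality above $\kappa$, there are elementary embeddings $i:V\to N$ and $k:N\to M$ with $j=k\circ i$, satisfying:
\begin{enumerate}
\item $i$ is the ultrapower by an extender in $H(\lambda)$ with critical point $\kappa$, and ${}^\kappa N\subseteq N$;
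\item $y\in\ran k$, $\crit k=\zeta$ and $k(\zeta)=\lambda$;
\item $k(x)=x$ whenever $k(x)\in H(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\kappa<\zeta<\lambda$, let
\[
H_\zeta=\{j(F)(y,\kappa,\lambda,a)\mid F:(V_\kappa)^4\to V,\ a\in{}^\kappa\zeta\}.
\]
This is an elementary substructure of $M$ which is closed under $\kappa$-sequences and contains $j[V]\cup\zeta\cup\{y,\lambda\}$. Also $|H_\zeta\cap j(\kappa)|\leq|\zeta|^\kappa<\lambda$. Let $T_y$ be the club of $\zeta>\kappa$ such that $\sup(H_\xi\cap\lambda)<\zeta$ whenever $\kappa<\xi<\zeta$.

If $\zeta\in T_y$ and $\cf\zeta>\kappa$, then $H_\zeta=\bigcup_{\kappa<\xi<\zeta}H_\xi$, so $H_\zeta\cap\lambda=\zeta$. Let $k:N\to H_\zeta$ be the inverse of the transitive collapse, and let $i=k^{-1}\circ j$. Then (2) is clear. For (1), note that $i(\kappa)<\lambda$, and that $N$ is generated over $i[V]$ by elements of rank below $i(\kappa)$. For (3), note that $H_\zeta\cap H(\lambda)$ is transitive, because $H_\zeta\cap\lambda$ is an ordinal.
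\end{proof}

\begin{lemma}\label{lem:system}
There is a system $u=(\kappa,\la e_\zeta\mid\zeta<\lambda\ra)\in j(S_\kappa)$, all of whose entries are honest, with the following properties. For downward closed $I\subseteq Q$, let $E_I$ be the honest continuation of $u$ derived from $j$ with $I_{E_I}=I$. Then:
\begin{enumerate}
\item for $\zeta\in T_u$ of cofinality above $\kappa$, $E_I\rest\zeta$ is a small honest continuation of $u\rest\zeta$;
\item $E_I$ is a repeat point of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose small honest continuations $e_\zeta$ by recursion. Suppose $w=u\rest\zeta$ has been constructed. By absoluteness it is a system in $M$, so $w\in j(S_\kappa)\cap H(\lambda)$. Lemma \ref{lem:hull}, applied to $y=w$, gives an embedding $i$ with $w\in i(S_\kappa)$. Hence $w$ has a small honest continuation.

Call $\beta<\lambda$ \emph{open at $\zeta$} if $x_\beta$ is a pair $(d,B)$ which belongs to some small honest continuation of $w$, while $B\notin e_\xi(d)$ for all $\xi<\zeta$. If some $\beta$ is open at $\zeta$, we \emph{treat} the least one, by letting $e_\zeta$ be the first small honest continuation of $w$ that contains $x_\beta$. Otherwise, $e_\zeta$ is the first small honest continuation of $w$. Here ``first'' refers to the list $\la x_\beta\mid\beta<\lambda\ra$.

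The recursion is absolute between $V$ and $M$. So $u\in M$, and $u$ is a system in both models. As $j(\kappa)>\lambda$, we have $u\in j(S_\kappa)$.

For (1), take $i$ and $k$ from Lemma \ref{lem:hull} for $y=u$ and $\zeta$. By items (2) and (3) of that lemma, $k(u\rest\zeta)=u$. In particular $u\rest\zeta\in i(S_\kappa)$. Let $c=c_{E_I}$ and $d\in[\zeta]^{\leq\kappa}$. Since $\crit k=\zeta>\kappa$, the map $k$ sends the object $m(d)$ of $(i,c\rest\zeta)$ to the object $m(d)$ of $(j,c)$. So $E_I\rest\zeta$ is derived from $(i,c\rest\zeta)$. The same holds with the zero marking, and therefore $E_I\rest\zeta$ is honest.

For (2), suppose that $x_\beta=(d,B)\in E_I$ and $B$ is null. By (1), $\beta$ is open at every sufficiently large $\zeta\in T_u$ of cofinality above $\kappa$. At each of these $\lambda$ stages, some $\beta'\leq\beta$ is treated. But an index that has been treated is never open again. This is a contradiction.
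\end{proof}

\subsection{A base for the normal measure}

\begin{theorem}\label{thm:base}
There is a club $T\subseteq\lambda$ such that, for every $\ell\in T\cup\{\lambda\}$ of cofinality above $\kappa$, the forcing $\PP_{u\rest\ell}$ preserves all cofinalities $\geq\kappa$ and forces:
\begin{enumerate}
\item $2^\kappa=(|\ell|^\kappa)^V$;
\item $\kappa$ carries a normal measure with a $\subseteq^*$-base which, ordered by $\supseteq^*$, is isomorphic to the product order $\ell\times Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E=E_Q$. Note that $E_I^\circ=E^\circ$ for every $I$. For $\theta\leq\gamma<\lambda$, the fragment $E^\circ\rest\gamma$ belongs to $H(\lambda)$, so we can choose $\beta(\gamma)\geq\gamma$ with $x_{\beta(\gamma)}=E^\circ\rest\gamma$. For $q\in Q$, put
\[
d_{\gamma,q}=\{q,\beta(\gamma)\},\qquad
B_{\gamma,q}=\{\mu\in\Ob(d_{\gamma,q})\mid\dom\mu=d_{\gamma,q},\ c_\mu\equiv1\}.
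\]
Then $(d_{\gamma,q},B_{\gamma,q})\in E_I$ whenever $q\in I$. Let
\[
Z(\gamma,q)=\{\zeta<\lambda\mid B_{\gamma,q}\in e_\zeta(d_{\gamma,q})\}.
\]
By honesty and the maximality of ultrafilters,
\begin{equation}\label{eq:Z}
\zeta\in Z(\gamma,q)\iff\zeta>\beta(\gamma),\quad q\in I_{e_\zeta},\quad\text{and}\quad e_\zeta^\circ\rest\gamma=E^\circ\rest\gamma .
\end{equation}
We claim that for $d\in[\gamma]^{\leq\kappa}$,
\begin{equation}\label{eq:agree}
\text{if $\zeta\in Z(\gamma,q)$ and $q$ bounds $d\cap\theta$ in $Q$, then }e_\zeta(d)=E(d).
\end{equation}
Indeed, $e_\zeta^\circ(d)=E^\circ(d)$ by \eqref{eq:Z}. Both markings equal $1$ on $d\cap\theta$. On $d\setminus\theta$ they agree, since honesty computes both from $E^\circ\rest\gamma$.

Next, fix $\gamma$ and $q$, and let $I=\{x\mid x\leq_Qq\}$. Since $E_I$ is a repeat point, $Z(\gamma,q)\neq\emptyset$. If $q'\not\leq_Qq$, then $E_I$ concentrates on objects which mark $q$ and $\beta(\gamma)$ by $1$, and $q'$ by $0$. So some $\zeta\in Z(\gamma,q)$ has $q'\notin I_{e_\zeta}$.

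As $|Q|<\lambda$, we can therefore choose an increasing sequence $\la\gamma_\alpha\mid\alpha<\lambda\ra$ in $[\theta,\lambda)$ such that for all $\alpha<\lambda$ and $q,q'\in Q$:
\begin{itemize}
\item $Z(\gamma_\alpha,q)\cap\gamma_{\alpha+1}\neq\emptyset$, and in particular $\beta(\gamma_\alpha)<\gamma_{\alpha+1}$;
\item if $q'\not\leq_Qq$, then some $\zeta\in Z(\gamma_\alpha,q)\cap\gamma_{\alpha+1}$ has $q'\notin I_{e_\zeta}$.
\end{itemize}
Let $T$ be the club of limit ordinals $\ell\in T_u$ which are closed under $\alpha\mapsto\gamma_\alpha$. Fix $\ell\in T\cup\{\lambda\}$ of cofinality above $\kappa$. By Lemma \ref{lem:system}, $E\rest\ell$ is a continuation of $u\rest\ell$.

Let $(d,B)\in E\rest\ell$. Choose $\alpha<\ell$ with $d\subseteq\gamma_\alpha$, and choose $q$ bounding $d\cap\theta$ in $Q$. By \eqref{eq:agree}, $B\in e_\zeta(d)$ for every $\zeta$ in the nonempty set $Z(\gamma_\alpha,q)\cap\ell$. This shows that $E\rest\ell$ is a repeat point of $u\rest\ell$. Let $W$ be the normal measure given by Theorem \ref{thm:measure}. By Lemma \ref{lem:order}, the same observation shows that the sets
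\[
X_{\alpha,q}=[d_{\gamma_\alpha,q},B_{\gamma_\alpha,q}]\in W\qquad(\alpha<\ell,\ q\in Q)
\]
form a $\subseteq^*$-base of $W$.

By Lemma \ref{lem:order} again, $X_{\alpha,q}\subseteq^*X_{\alpha',q'}$ iff $Z(\gamma_\alpha,q)\cap\ell\subseteq Z(\gamma_{\alpha'},q')$. If $\alpha'\leq\alpha$ and $q'\leq_Qq$, this inclusion follows from \eqref{eq:Z}. If $\alpha<\alpha'$, it fails by the first property of the sequence, because $Z(\gamma_{\alpha'},q')$ has no member below $\gamma_{\alpha+1}$. If $q'\not\leq_Qq$, it fails by the second property. This proves (2).

In particular $2^\kappa\geq|\ell|$ in the extension, and hence $2^\kappa\geq(|\ell|^\kappa)^V$. Corollary \ref{cor:cardinals} gives the reverse inequality and the preservation of cofinalities above $\kappa$. The cardinal $\kappa$ remains regular because it is measurable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lambda}]
Apply Theorem \ref{thm:base} with $\ell=\lambda$ and $Q$ a single point.
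\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If a $2$-strong cardinal is consistent, then it is consistent together with GCH \cite{Mit79}. So Theorem \ref{thm:lambda}, with $\lambda=\kappa^{++}$, takes us from (1) to (4).

The next two implications are from \cite{Ben}, and we recall the arguments. Let $W$ witness (4). Any $\kappa^+$ members of $W$ have a pseudo-intersection $A\in W$, and $\kappa^+$ of them contain the same tail of $A$. This gives (2).

If $U$ witnesses (2), then its normal projection $U_0$ is also $(\kappa^+,\kappa^+)$-cohesive. Given $X_\alpha\in U_0$ for $\alpha<\kappa^+$, use normality to choose a $\subseteq^*$-decreasing sequence of sets $Y_\alpha\subseteq X_\alpha$ in $U_0$. For some unbounded $J\subseteq\kappa^+$ we have $\bigcap_{\alpha\in J}Y_\alpha\in U_0$, and this set is a pseudo-intersection of all the $X_\alpha$. This gives (3).

Finally, Theorem \ref{thm:BG} takes us from (3) to (1).
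\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
Let $\lambda=\chi^+$, which satisfies the assumptions of this section. Let $\tau$ be the least size of an unbounded subset of $Q$. Then $\tau$ is regular, $\kappa<\tau\leq\chi$, and $Q$ contains an increasing unbounded sequence $\la q_\xi\mid\xi<\tau\ra$. Choose $\ell\in T$ above $\chi$ with $\cf\ell=\tau$, and an increasing cofinal sequence $\la\alpha_\xi\mid\xi<\tau\ra$ in $\ell$.

Let $\varphi(q)=\alpha_\xi$, where $\xi$ is least such that $q_\xi\not\leq_Qq$. Then $\varphi:Q\to\ell$ is monotone and has unbounded range. So $\{(\varphi(q),q)\mid q\in Q\}$ is cofinal in $\ell\times Q$ and isomorphic to $Q$. Since $|\ell|^\kappa=\chi$, Theorem \ref{thm:base} completes the proof.
\end{proof}

Corollary \ref{cor:u} follows, because the tails of the members of a $\subseteq^*$-base form a base, and $\mathfrak u_\kappa\geq\kappa^+$ always holds. Unlike Theorem \ref{thm:main}, this corollary is not an equiconsistency. It places the strength of a small ultrafilter number at a measurable cardinal between $o(\kappa)=\kappa^{++}$ and a $3$-strong cardinal, and the following remains open.

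\begin{question}
What is the exact consistency strength of $\mathfrak u_\kappa<2^\kappa$ for a measurable cardinal $\kappa$?
\end{question}

\end{document}
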